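# The pong algebra over the integers, and $A_\infty$-structures for generic hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó proved, with coefficients mod 2, that the homology of the pong algebra is $\mathcal C(m,k)[t]$, and they characterized its $A_\infty$-structure. We prove this over every commutative ring, as the cyclic case of a theorem about all generic affine hyperplane arrangements. For each arrangement we give an explicit dg model, classify all graded $A_\infty$-structures, and prove existence and uniqueness of weighted deformations. We also determine the pong algebra up to quasi-isomorphism over its polynomial ground ring. No holomorphic curves are used.

## 1. Introduction

Throughout, $0<k<m-1$ and $\ell=m-k-1$.

### Known results

The pong algebra $\mathcal P(m,\ell)$ is a dg algebra over $\mathbb F_2[v_1,\dots,v_m]$. Ozsváth and Szabó [OS1, Theorem 1.1] showed that its homology is $\mathcal C(m,k)[t]$, where $\mathcal C(m,k)$ is their bordered knot algebra and $\deg t=2\ell$. They characterized the induced $A_\infty$-structure as the unique graded, $t$-multilinear one with nontrivial $\mu_{2\ell+2}$. Their proof counts holomorphic curves mod 2. They remark that signs for the algebra itself are straightforward, but that lifting the holomorphic argument would require more work.

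For $k=1$ they later gave an explicit model, with signs and with a weighted deformation [OS2]. Lauda, Licata and Manion [LLM] identified $\mathcal C(m,k)$ with a hypertoric convolution algebra [BLPPW] of a cyclic hyperplane arrangement. Lee, Li, Liu and Mak [LLLM] realized the undeformed convolution algebras in partially wrapped Fukaya categories.

For $k\ge2$, I know of no previous extension of [OS1, Theorem 1.1] to other coefficients, to weighted deformations, or to other arrangements. This paper gives all three.

### The algebras

Let $\Bbbk$ be a nonzero commutative ring. Put $S=\Bbbk[z_1,\dots,z_m]$, $v_i=z_i^2$ and $R=\Bbbk[v_1,\dots,v_m]$. The monomial $z^\nu$ has *weight* $\nu\in\mathbb N^m$; these weights are twice those of [OS1]. Write $|\nu|=\sum\nu_i$, $\mathbf 1=(1,\dots,1)$, $\mathbf 2=2\cdot\mathbf 1$, and $\varepsilon_i$ for the standard basis vectors. A weight is *full* if all its entries are positive.

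For $\alpha\in\{\pm\}^m$ and $J\subset[m]$, let $\alpha^J$ be $\alpha$ with the signs in $J$ changed. Let $\alpha^\nu=\alpha^J$, where $J=\{i:\nu_i\text{ odd}\}$. Let $A$ be the $R$-algebra with $\Bbbk$-basis $e_\alpha z^\nu$ and product
$$(e_\alpha z^\nu)(e_\beta z^{\nu'})=\delta_{\beta,\alpha^\nu}\,e_\alpha z^{\nu+\nu'}.$$
For a set $X$ of sign vectors, put $e_X=\sum_{\alpha\in X}e_\alpha$ and $\Bbbk^X=\bigoplus_{\alpha\in X}\Bbbk e_\alpha$.

Take a *generic* arrangement of $m$ co-oriented affine hyperplanes in $\mathbb R^k$: any $k$ of them meet in exactly one point, and no $k+1$ meet. Let

- $K$ be the set of sign vectors of bounded chambers;
- $F$ be the set of sign vectors of all chambers, together with their negatives;
- $N=\{\pm\}^m\setminus F$ and $T=K\sqcup N$.

Define
$$B=A/Ae_NA,\qquad C=e_KBe_K .$$
For the cyclic arrangement, $C$ is $\mathcal C(m,k)$ with coefficients in $\Bbbk$; see [LLM] and §8.

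Let $\widehat D$ be the free $R$-module on words $(\alpha_0,\dots,\alpha_{r+1})$ of sign vectors, with $r\ge0$ and $\alpha_1,\dots,\alpha_r\in N$. Such a word has degree $r$. The $i$-th entry of its weight is the number of sign changes in the $i$-th coordinate. Set
$$d(\alpha_0,\dots,\alpha_{r+1})=\sum_{j=1}^r(-1)^{j-1}v^\bullet(\alpha_0,\dots,\widehat{\alpha_j},\dots,\alpha_{r+1}),$$
$$(\alpha_0,\dots,\alpha_r,\beta)\,(\beta',\beta_1,\dots,\beta_n)=\delta_{\beta\beta'}\,v^\bullet(\alpha_0,\dots,\alpha_r,\beta_1,\dots,\beta_n),$$
where each $v^\bullet$ is the monomial that restores the weight.

This is the $R$-linear Drinfeld quotient [Dr] of $A$. Indeed $\widehat D_0=A$, and for each $\gamma\in N$ we have adjoined $(\gamma,\gamma,\gamma)$, whose boundary is $e_\gamma$. Our model is
$$D=e_K\widehat De_K .$$

### Results

Give the central variable $t$ degree $2\ell$ and weight $\mathbf 2$. A *graded structure* on $C[t]$ is a strictly unital $A_\infty$-structure over $\Bbbk^K$ in which $\mu_2$ is the product and each $\mu_n$ has degree $n-2$ and preserves weight. An *isotopy* is a weight-preserving, strictly unital $A_\infty$-morphism whose linear term is the identity.

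A *weighted deformation* of $\mu$ (compare [LOT, OS2]) consists of operations $\mu_n^b$, for $n\ge0$ and $b\in\mathbb N^m$, that have degree $n-2+2|b|$ and raise weight by $2b$. We require that $\mu^0=\mu$ and that $\sum_b\hbar^b\mu^b_n$ is a strictly unital curved $A_\infty$-structure over $\Bbbk[[\hbar_1,\dots,\hbar_m]]$. Weighted isotopies are defined in the same way. Their components $f_n^b$ have degree $n-1+2|b|$, and $f_1^0=\mathrm{id}$.

An *$R$-model* is a non-negatively graded dg $R$-algebra $E$ with an isomorphism of bigraded $R$-algebras $H_*(E)\cong C[t]$ fixing $\Bbbk^K$. We require that $E$ has weights in $\mathbb N^m$, has weight-zero part $\Bbbk^K$, and is $\Bbbk$-free in each bidegree. It induces a graded structure on $C[t]$ by homotopy transfer.

**Theorem A.** *The following hold for every generic arrangement and every $\Bbbk$.*

*(a) $H_*(D)\cong C[t]$.*

*(b) The weight-preserving part of $HH^{2\ell+2}(C,Ct)$ is isomorphic to $\Bbbk$. The class $\lambda$ of $\mu_{2\ell+2}$ gives a bijection*
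$$\{\text{graded structures on }C[t]\}/\text{isotopy}\;\longrightarrow\;\Bbbk .$$
*The formal structure has $\lambda=0$. The class of $D$ is a generator, which we normalize to be $1$. Every graded structure is isotopic to a $t$-multilinear one.*

*(c) Every graded structure has a weighted deformation with $\mu_0^{\varepsilon_i}=v_i$ for all $i$. This deformation is unique up to weighted isotopy, and is weighted isotopic to a $t$-multilinear one.*

*(d) For every $R$-model $E$ there are maps of dg $R$-algebras $D\xleftarrow{\sim}D'\to E$ inducing $ct^s\mapsto\lambda(E)^s ct^s$ on homology. In particular, if $\lambda(E)$ is a unit, then $E$ is quasi-isomorphic to $D$ over $R$.*

**Theorem B.** *There is a dg algebra $P$, free over $\mathbb Z[v_1,\dots,v_m]$ on the lifted partial permutations, whose reduction mod 2 is $\mathcal P(m,\ell)$. For every $\Bbbk$, the algebra $P\otimes\Bbbk$ is an $R$-model for the cyclic arrangement, with $\lambda=1$. Hence it is quasi-isomorphic to $D$ as a dg $R$-algebra.*

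For $\Bbbk=\mathbb F_2$, Theorems A(b) and B recover [OS1, Theorem 1.1]. Even in that case, the hypothesis of $t$-multilinearity is removed and the $R$-algebra structure is determined. The quasi-isomorphisms in Theorem B are between non-negatively graded complexes of free $R$-modules, so they survive every specialization of the $v_i$.

The condition "$\mu_{2\ell+2}\ne0$" in [OS1] must be read in Hochschild cohomology, because an isotopy of the formal structure can create a nonzero coboundary. For example, when $(m,k)=(3,1)$, the cochain whose only nonzero value on monomials is $f(U_1,R_2U_2,U_3)=tR_2$, in their notation, has nonzero coboundary.

**Sources of ideas.** The use of Hochschild cohomology follows [LOT, OS1]. The use of Gale duality comes from [BLPW], and the resolutions in §4 imitate polyhedral products [BP]. NilCoxeter descriptions of strands algebras appear in [DM, MR], and signs in type $A$ appear in [Kh, DJL]. The Clifford algebra argument in §8 is the classical construction of spin covers of reflection groups. The matching in Lemma 9.2 adapts the homotopy for "excessive" elements in [OS1, §6]. Section 10 uses higher homotopies in the style of Shamash and Eisenbud [Ei].

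## 2. Convex geometry

Call a subspace $V\subsetneq\mathbb R^m$ of dimension $d+1\ge2$ *generic* if any $d+1$ coordinates are independent on it. Let $O_\alpha$ be the open orthant of sign $\alpha$. Put $F(V)=\{\alpha:V\cap O_\alpha\neq\emptyset\}$ and $\Gamma_\alpha=V\cap\overline{O_\alpha}$. For $\alpha\in F(V)$ define the simplicial complex
$$\Sigma_\alpha(V)=\{I\subset[m]:\text{some nonzero point of }\Gamma_\alpha\text{ vanishes on }I\}.$$
For a complex $\Sigma$, write $\Sigma|_J$ for the subcomplex of faces contained in $J$.

**Lemma 2.1.** *Let $V$ be generic, $\alpha\in F(V)$ and $\Sigma=\Sigma_\alpha(V)$.*

1. *$I\in\Sigma$ if and only if $\alpha^J\in F(V)$ for all $J\subset I$.*
2. *$\Sigma$ is the boundary complex of a simplicial $d$-polytope.*
3. *If $\alpha^J\in F(V)$ and $J\ne\emptyset,[m]$, then $\Sigma|_J$ is contractible.*

*Proof.* (1) A nonzero point of $V$ has at most $d$ zero coordinates. A small perturbation in $V$ gives these coordinates arbitrary signs, which proves "only if".

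Conversely, suppose that $\alpha^J\in F(V)$ for all $J\subset I$. Then $I\neq[m]$, since a proper subspace misses some open orthant. Taking convex combinations of points in these orthants, one coordinate at a time, gives a point that vanishes on $I$ and has signs $\alpha$ off $I$.

(2) By genericity, $\Gamma_\alpha$ is the cone over a simple $d$-polytope, and $\Sigma$ is the nerve of its facets.

(3) We may assume $\alpha=(+,\dots,+)$. Choose $p\in V\cap O_{\alpha^J}$, and let $\pi:V\to V/\mathbb Rp$ be the projection. By the nerve lemma, $\Sigma|_J$ is homotopy equivalent to
$$Z=\{x\in\Gamma_\alpha\setminus0: x_j=0\text{ for some }j\in J\}.$$
Since $p$ has entries of both signs, $\Gamma_\alpha\cap\mathbb Rp=0$. So $\pi(\Gamma_\alpha)$ is a pointed cone, and $\pi(\Gamma_\alpha)\setminus0$ is convex and nonempty. The map $\pi:Z\to\pi(\Gamma_\alpha)\setminus0$ is a homeomorphism, with inverse $\pi(x)\mapsto x+\min_{j\in J}(x_j/|p_j|)\,p$. ∎

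Now homogenize the arrangement. We obtain linear forms $f_1,\dots,f_m,\xi$ on $\mathbb R^{k+1}$, any $k+1$ of them independent, and the original space is $\{\xi=1\}$. The $f_i$ identify $\mathbb R^{k+1}$ with a generic subspace $V\subset\mathbb R^m$, and $F=F(V)$. An element $\alpha\in F$ lies in $K$ exactly when $\xi>0$ on $\Gamma_\alpha\setminus0$. Write $\Sigma_\alpha=\Sigma_\alpha(V)$.

A monomial $e_\alpha z^\nu$ lies in $Ae_NA$ exactly when $\alpha^J\in N$ for some $J\subset\operatorname{supp}\nu$. By Lemma 2.1(1),
$$B\text{ has basis }\{e_\alpha z^\nu:\alpha\in F,\ \operatorname{supp}\nu\in\Sigma_\alpha\}.\tag{2.1}$$
In particular, $e_\alpha Be_\beta\ne0$ if and only if $\Gamma_\alpha\cap\Gamma_\beta\neq0$.

Put $L=\{y\in\mathbb R^m:\sum y_if_i=\xi\}$, an affine space of dimension $\ell$ parallel to $V^\perp$. Points of $L$ have at most $\ell$ zero coordinates, and nonzero points of $V^\perp$ have at most $\ell-1$. It follows that $V'=\operatorname{span}L$ is generic of dimension $\ell+1$. It also follows that a point of $L$ can be perturbed within $L$ to give its zero coordinates arbitrary signs.

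**Lemma 2.2.** *The space $L$ meets $O_\alpha$ if and only if $\alpha\in T$. For $\alpha\in K$, the $(\ell-1)$-sphere $\Sigma^\vee_\alpha=\Sigma_\alpha(V')$ has the following properties.*

1. *If $J\in\Sigma_\alpha^\vee$, then $\alpha^J\in T$.*
2. *If $\alpha^J\in T$ and $J\neq\emptyset$, then $\Sigma^\vee_\alpha|_J$ is contractible.*

*Proof.* By perturbation, $L$ meets $O_\alpha$ if and only if it meets $\overline{O_\alpha}$. By Farkas' lemma, this is equivalent to $\xi\ge0$ on $\Gamma_\alpha$. That holds for $\alpha\in K$. It also holds for $\alpha\in N$, where $\Gamma_\alpha=0$. Conversely, if $\alpha\in F$ and $y\in L\cap O_\alpha$, then $\xi=\sum y_if_i$ is positive on $\Gamma_\alpha\setminus0$, so $\alpha\in K$.

Let $\alpha\in K$. Every nonzero $y\in V'\cap\overline{O_\alpha}$ is a positive multiple of a point of $L$, as one sees by evaluating $\sum y_if_i$ in the chamber $\alpha$. Perturbing that point gives (1). Since $-\alpha\notin T$, Lemma 2.1(3) gives (2). ∎

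**Lemma 2.3.** *The weight-zero part of the center of $C$ is $\Bbbk$.*

*Proof.* By (2.1), it suffices to show that the union of the closed bounded chambers is connected. The vertices of the arrangement correspond to all $k$-subsets of $[m]$. Two vertices whose subsets differ by one exchange lie on a common line of the arrangement. So the vertices and bounded edges form a connected graph, and it meets every closed bounded chamber.

A bounded edge lies in the simplex cut out by the $k-1$ hyperplanes containing it and the two that determine its endpoints. That simplex is a union of closed bounded chambers. Thus the graph is contained in their union. ∎

## 3. Proof of Theorem A(a)

It suffices to work over $\mathbb Z$, since the homology will be free.

Fix $\alpha\in F$. A weight-graded $S$-module becomes a right $A$-module when its weight-$\nu$ part is placed at the idempotent $e_{\alpha^\nu}$. Under this rule, the free module on a generator of weight $\nu$ is a shift of $e_{\alpha^\nu}A$. By (2.1), $e_\alpha B$ is the Stanley–Reisner ring of $\Sigma_\alpha$. Call $\nu$ *feasible* if $\alpha^\nu\in F$.

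For a complex $M$ of $\mathbb N^m$-graded $S$-modules, put $\operatorname{Tor}(M)=H_*(M\otimes^L_S\mathbb Z)$. The Koszul complex shows:
$$\text{if }M\text{ is acyclic in all weights }<\nu,\text{ then }H_*(M)_\nu\cong\operatorname{Tor}(M)_\nu.\tag{3.1}$$

By Hochster's formula [BP, §3.2], $\operatorname{Tor}_i(e_\alpha B)$ vanishes outside squarefree weights. In the squarefree weight with support $J$, it is $\widetilde H^{|J|-i-1}(\Sigma_\alpha|_J)$. By Lemma 2.1, its part in feasible weights therefore consists of $\mathbb Z$ in weight $0$ and degree $0$, and $\mathbb Z$ in weight $\mathbf 1$ and degree $m-k=\ell+1$.

The complex $e_\alpha\widehat D$ is $S$-free, and all its generators except $e_\alpha$ have infeasible weights. It is acyclic in infeasible weights, because $e_N$ is a boundary. Hence
$$M=\ker(e_\alpha\widehat D\to e_\alpha B)$$
is acyclic in infeasible weights. In feasible weights, $\operatorname{Tor}(M)$ is a single $\mathbb Z$, in weight $\mathbf 1$ and degree $\ell$.

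By (3.1), $M$ is acyclic in weights $<\mathbf 1$, and this $\mathbb Z$ is generated by a cycle $\tau_\alpha\in e_\alpha\widehat D_\ell e_{-\alpha}$. Consider the cone of left multiplication $\tau_\alpha:e_{-\alpha}\widehat D\to M$. It is acyclic in infeasible weights and has no Tor in feasible weights. By (3.1) and induction on the weight, it is acyclic.

Let $\iota$ be the automorphism of $\widehat D$ that negates all letters. Choose $\tau_{-\alpha}=\iota\tau_\alpha$, and put $\tau=\sum_{\alpha\in F}\tau_\alpha$. We have shown that
$$H_*(\widehat D)=\bigoplus_{s\ge0}\tau^sB,$$
with each summand free of rank one over $B$. The same argument on the other side gives $H_\ell(\widehat D)=B\tau$.

For a basis monomial $x=e_\alpha z^\nu$ of $B$, both $x\tau$ and $\tau\iota(x)$ generate $H_\ell(e_\alpha\widehat D)_{\nu+\mathbf 1}\cong\mathbb Z$. So $x\tau=\epsilon\tau\iota(x)$ with $\epsilon=\pm1$. Applying $\iota$ gives $\iota(x)\tau=\epsilon\tau x$. Therefore $\tau^2$ is central in homology.

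Finally, $e_{-K}Be_K=0$, since $\xi$ has opposite signs on the corresponding cones. So odd powers of $\tau$ do not contribute to $H_*(D)$. Thus $H_*(D)=C[t]$ with $t=e_K\tau^2$. ∎

## 4. Two resolutions

Put $\Lambda=e_TAe_T$ and $\overline\Lambda=\Lambda/(v_1,\dots,v_m)$. Both are augmented over $\Bbbk^T$, and $\Lambda/\Lambda e_N\Lambda=C$. Let $\operatorname{Bar}$ denote the reduced bar complex over the idempotents.

**Lemma 4.1.** *Let $\alpha\in K$.*

1. *If $H_n(e_\alpha\operatorname{Bar}\Lambda)_\nu\ne0$, then $n\ge|\nu|-k-1$. The inequality is strict unless $\nu$ is full.*
2. *The complex $e_\alpha\operatorname{Bar}\overline\Lambda$ is acyclic in every full weight.*

*Proof.* In each case we use a pair $X\subset Y$ of complexes in one variable.

- For (1), $Y$ is free over $\Bbbk[z]$ on $1,\eta,\theta,\zeta$. These have (degree, weight) equal to $(0,0),(1,2),(1,1),(2,2)$. The differential is $d\eta=z^2$, $d\theta=z$, $d\zeta=\eta-\theta z$. The subcomplex $X$ is generated by $1$ and $\eta$.
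- For (2), $Y$ is free over $\Bbbk[z]/z^2$ on elements $y_j$, $j\geq0$, of degree and weight $j$, with $dy_j=y_{j-1}z$. The subcomplex $X$ is generated by $y_0$.

In both cases, $X$ and $Y/X$ are contractible in weights $\ge2$. Define
$$Z=\sum_{I\in\Sigma_\alpha^\vee}Y^{\otimes I}\otimes X^{\otimes([m]\setminus I)}\subset Y^{\otimes m}.$$
It has a filtration with quotients $(Y/X)^{\otimes I}\otimes X^{\otimes([m]\setminus I)}$. So it is acyclic in any weight with an entry $\ge2$. In the squarefree weight with support $J$, it is the augmented chain complex of $\Sigma^\vee_\alpha|_J$.

Regard $Z$ as a complex of right $A$-modules, as in §3. By Lemma 2.2(2), $Ze_T$ resolves $\Bbbk e_\alpha$. For each free generator of $Z$, the odd entries of its weight form a face of $\Sigma_\alpha^\vee$. By Lemma 2.2(1), $Ze_T$ is therefore a projective resolution, over $\Lambda$ in case (1) and over $\overline\Lambda$ in case (2). The bar complex in question is thus homotopy equivalent to $Z\otimes_S\Bbbk$.

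In case (2), the support of the weight of each generator is a face of $\Sigma^\vee_\alpha$. It has at most $\ell<m$ elements, which proves (2).

In case (1), only weights $\nu\le\mathbf 2$ occur. Put $I_j=\{i:\nu_i=j\}$. We may assume that $I_1\in\Sigma_\alpha^\vee$. Its link $\Delta$ is a sphere of dimension $d=\ell-|I_1|-1$. The weight-$\nu$ part of $Z\otimes_S\Bbbk$ has basis
$$\theta_{I_1}\,\zeta_J\,\eta_{I_2\setminus J},\qquad J\in\Delta|_{I_2}.$$
It is the augmented chain complex of $\Delta|_{I_2}$, with $j$-element faces in degree $|I_1|+|I_2|+j$.

Alexander duality gives $\widetilde H_{j-1}(\Delta|_{I_2})\cong\widetilde H^{d-j}(\Delta|_{I_0})$. If this group is nonzero, then $d-j\le|I_0|-1$, with strict inequality when $I_0\neq\emptyset$. The degree is then at least
$$\ell+|I_2|-|I_0|=|\nu|-k-1,$$
again strictly when $I_0\ne\emptyset$. ∎

## 5. Hochschild cohomology

We use normalized cochains over the idempotents. For $s\in\mathbb N$ and $b\in\mathbb N^m$, define the following groups using cochains that raise weight by $2b$:

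- $h^n_{s,b}\subset HH^n(C,Ct^s)$;
- $g^n_{s,b}\subset HH^n(\Lambda,Ct^s)$;
- $\mathsf H^n_{s,b}$, the Hochschild cohomology of $C[t]$ in arity $n$ and internal degree $2\ell s$.

Put $n_0=n_0(s,b)=2+2\ell s-2|b|$.

**Proposition 5.1.** *Let $(s,b)\neq(0,0)$.*

1. *$h^n_{s,b}=0$ for $n<n_0$.*
2. *$h^{n_0}_{s,b}=0$ if $s+|b|\ge2$. Also $h_{1,0}^{2\ell+2}\cong\Bbbk$, compatibly with the map $\mathbb Z\to\Bbbk$.*
3. *Restriction $\mathsf H^{n_0}_{s,b}\to h^{n_0}_{s,b}$ is injective.*

*Proof.* **Step 1.** We claim that for $s\ge1$ and $n\le n_0$,
$$g^n_{s,b}=0\quad\text{unless }k=s=1,\ b=0\text{ and }n=n_0.\tag{5.1}$$
Filter cochains by the total weight of their inputs. This filtration is complete, and its quotients are products of the complexes
$$\operatorname{Hom}\big((e_\alpha\operatorname{Bar}\Lambda)_\nu,\ (e_\alpha Ct^s)_{\nu+2b}\big),\qquad\alpha\in K.$$
Suppose that one of them has cohomology in degree $n$. Then $\nu+2b\ge2s\mathbf 1$, and Lemma 4.1(1) gives
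$$n\ \ge\ |\nu|-k-1\ \ge\ 2sm-2|b|-k-1\ =\ n_0+2s(k+1)-k-3\ \ge\ n_0 .$$
Equality throughout forces $k=s=1$ and $\nu+2b=\mathbf 2$ with $\nu$ full, so $b=0$. This proves (5.1).

**Step 2.** Let $\widetilde D=e_T\widehat De_T$. It has homology $C[t]$, and $\widetilde D_0=\Lambda$. For $r>0$, the right $\Lambda$-module $\widetilde D_r$ is a sum of modules $e_\gamma\Lambda$ with $\gamma\in N$. Hence
$$\widetilde D\otimes^L_\Lambda M=M\quad\text{for every left }C\text{-module }M.\tag{5.2}$$

Let $J=\ker(\widetilde D\to C)$. Left multiplication by a cycle representing $t$ is a quasi-isomorphism $\widetilde D[2\ell]\to J$ of right modules. By (5.2), $J\otimes_\Lambda^LC$ has homology only in degree $2\ell$. There it is the bimodule $H_{2\ell}(J)\otimes_\Lambda C=Ct$.

So $C\otimes^L_\Lambda C$ has exactly two homology bimodules: $C$ in degree $0$ and $Ct$ in degree $2\ell+1$. Applying $\operatorname{RHom}_{C^e}(-,Ct^s)$ gives, for $s\geq1$, the exact sequence
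$$g^{n-1}_{s,b}\to h^{n-2\ell-2}_{s-1,b}\to h^n_{s,b}\to g^n_{s,b}.\tag{5.3}$$

**Step 3.** For $s=0$ we have $n_0=2-2|b|\le0$, so the vanishing claims hold. Now induct on $s$. If $n\le n_0(s,b)$, then $n-2\ell-2\le n_0(s-1,b)-2$. So the second term of (5.3) vanishes unless $(s,b)=(1,0)$ and $n=2\ell+2$. In that case it is $h^0_{0,0}=\Bbbk$, by Lemma 2.3.

Together with (5.1), this proves (1) and (2), except for the computation of $h^{2\ell+2}_{1,0}$ when $k=1$. All the maps used are defined over $\mathbb Z$.

**Step 4.** Let $k=1$, and number the $m$ points in order along the line. Then $C$ is generated by $2m-2=2\ell+2$ arrows $a_j$, indexed cyclically in this order:

- the loop $z_1^2$ at the first interval;
- the rightward arrows $z_2,\dots,z_{m-1}$;
- the loop $z_m^2$ at the last interval;
- the leftward arrows $z_{m-1},\dots,z_2$.

By (2.1), the relations are $a_ja_{j+1}=0$. The standard bimodule resolution of a quadratic monomial algebra [Ba] has the paths $a_j\cdots a_{j+n-1}$ as its generators in degree $n\geq1$. It is finitely generated in each weight and exact over every field, hence exact over $\mathbb Z$ and over $\Bbbk$.

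For $n=2\ell+1$, no generator has weight $\ge\mathbf 2$, so there are no weight-preserving cochains with values in $Ct$. For $n=2\ell+2$, every generator has weight $\mathbf 2$, and a cochain sends the $j$-th generator to $\lambda_jt$ for some $\lambda_j\in\Bbbk$. The cocycle condition is $(\lambda_{j+1}-\lambda_j)ta_j=0$. Hence $h^{2\ell+2}_{1,0}\cong\Bbbk$.

**Step 5.** Write $H=C[t]$. The exact sequence of bimodules
$$0\to H\otimes_CH\xrightarrow{t\otimes1-1\otimes t}H\otimes_CH\to H\to0$$
gives an exact sequence $h^{n-1}_{s,b}\to\mathsf H^n_{s,b}\to h^n_{s,b}$. So (3) follows from (1). ∎

## 6. Proof of Theorem A(b) and (c)

All degrees in $C[t]$ are multiples of $2\ell$. So a weighted structure is a family of cochains $\mu^{s,b}$ of arity $n_0(s,b)$ and degree $2\ell s$, raising weight by $2b$, with $\mu^{0,0}$ the product. Call $s+|b|$ the *order*. A graded structure is the part with $b=0$, and the next two arguments apply to both kinds of structure.

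Let $\delta$ be the Hochschild differential. The structure relations express $\delta\mu^{s,b}$ as a sum of compositions of terms of smaller positive order. Transporting the structure along $\mathrm{id}+f$, where $f$ has order $r$, leaves lower orders unchanged and changes order $r$ by $\pm\delta f$. In particular, $\lambda=[\mu^{1,0}|_C]$ is an isotopy invariant.

**Uniqueness.** Suppose that $\mu$ and $\mu'$ have the same $\lambda$ and, in the weighted case, the same $\mu_0^{\varepsilon_i}$. Suppose that they agree below order $r$. Then each difference $\mu^{s,b}-\mu'^{s,b}$ of order $r$ is a cocycle. Its class in $h^{n_0}_{s,b}$ vanishes, by hypothesis if $r=1$ and by Proposition 5.1(2) if $r\ge2$. By Proposition 5.1(3) it is a coboundary, so an isotopy removes it. The composite of these isotopies converges, because each order is changed only finitely often.

**Multilinearity.** Suppose that all terms of order $<r$ are $t$-multilinear. For $(s,b)$ of order $r$, let $\tilde\mu^{s,b}$ be the $t$-multilinear extension of $\mu^{s,b}|_C$. Both $\delta\mu^{s,b}$ and $\delta\tilde\mu^{s,b}$ are $t$-multilinear, and they agree on $C$. So $\mu^{s,b}-\tilde\mu^{s,b}$ is a cocycle that restricts to zero. By Proposition 5.1(3), an isotopy removes it. Now induct on $r$.

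**The class of $D$.** First let $\Bbbk$ be a field. The maps $D\leftarrow D\times e_N\widetilde De_N\to\widetilde D$ are quasi-isomorphisms of dg algebras. Together with (5.2), they give
$$\operatorname{Tor}^D(\Bbbk^K,\Bbbk^K)\cong\operatorname{Tor}^\Lambda(\Bbbk^K,\Bbbk^K).$$
By Lemma 4.1(1), the weight-$\mathbf 2$ part vanishes below degree $2m-k-1=2\ell+k+1$. But $t$ is indecomposable in $C[t]$, so it gives a nonzero class in $\operatorname{Tor}^{C[t]}(\Bbbk^K,\Bbbk^K)$ of weight $\mathbf 2$ and total degree $2\ell+1$. Hence $D$ is not formal, and $\lambda(D)\ne0$ by uniqueness.

Over $\mathbb Z$, it follows that $\lambda(D)$ is nonzero modulo every prime, so it is $\pm1$. We normalize it to be $1$. Then $\lambda(D)=1$ over every $\Bbbk$.

**Existence.** The element $\sum\hbar_iv_i$ is a central cycle, so it can be added to $D[[\hbar]]$ as curvature. Choose a contraction of the positive-weight part $D_+$ onto its homology, preserving weights and idempotents. Apply the coalgebra perturbation lemma [GLS, HK] to the tensor coalgebra on $D_+[1]$, perturbing by the product and the curvature. The series converges $\hbar$-adically, since the product lowers tensor length and the curvature raises the $\hbar$-order.

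After adjoining units, we obtain a weighted deformation of the structure induced by $D$, with $\mu_0^{\varepsilon_i}=v_i$. For any $c\in\Bbbk$, the operations $c^s\mu^{s,b}$ satisfy the same relations and have $\lambda=c$. Thus every value of $\lambda$ occurs. Transport along an isotopy then gives a weighted deformation of any prescribed graded structure. ∎

## 7. Proof of Theorem A(d)

**Lemma 7.1.** *There is a quasi-isomorphism of dg $R$-algebras $\pi:\Lambda'\to\Lambda$, where $\Lambda'$ is the path algebra over $R$ of a quiver with vertex set $T$. The arrows have non-negative degrees and nonzero weights. No arrow starting in $K$ has full weight.*

*Proof.* We induct on the weight $\nu$. Suppose that $\pi$ is already a quasi-isomorphism in weights $<\nu$. For each $\alpha\in T$, we can make $e_\alpha\Lambda'_\nu\to e_\alpha\Lambda_\nu$ a quasi-isomorphism by adjoining arrows $\alpha\to\alpha^\nu$ of weight $\nu$ that create or kill homology classes. We show that no arrows are needed when $\alpha\in K$ and $\nu$ is full.

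Write $\overline\pi:\overline\Lambda'\to\overline\Lambda$ for the reduction modulo the $v_i$. Both algebras are $R$-free. By the $v$-adic filtration, $\pi$ is a quasi-isomorphism in all weights $<\nu$ if and only if $\overline\pi$ is. Given this, the same equivalence holds for the weight-$\nu$ parts starting at $\alpha$.

Consider the map
$$(e_\alpha\operatorname{Bar}\overline\Lambda')_\nu\to(e_\alpha\operatorname{Bar}\overline\Lambda)_\nu.$$
In positive weights, the bar complex of a path algebra is quasi-isomorphic to the shifted span of its arrows. So the source is acyclic. The target is acyclic by Lemma 4.1(2). The quotients by the subcomplexes of length-one words involve only factors of smaller weight, so the map between these quotients is a quasi-isomorphism. Hence so is the map on length-one words, as required. ∎

Let $E$ be an $R$-model, and put $e_\gamma=0$ in $E$ for $\gamma\in N$. The kernel of the surjection $E\to H_0(E)=C$ is acyclic in every weight that is not full.

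We lift $\Lambda'\to\Lambda\to C$ to a dg map $\phi:\Lambda'\to E$ one arrow at a time, in order of weight and then degree. Arrows with an endpoint in $N$ go to zero. For any other arrow $a$, choose a lift $y\in E$ of its image in $C$. Then $\phi(da)-dy$ is a cycle in the kernel, in a weight that is not full. It equals $dy'$ for some $y'$ in the kernel, and we put $\phi(a)=y+y'$.

Adjoin to $\Lambda'$ loops $h_\gamma$ of degree $1$ and weight $0$, for $\gamma\in N$, with $dh_\gamma=e_\gamma$. Let $D'=e_K\Lambda'\langle h\rangle e_K$. Filtering by the number of $h$'s shows that $\pi$ induces a quasi-isomorphism $D'\to D$, because the graded pieces are tensor products of bounded-below complexes of free $R$-modules. Setting $\phi(h_\gamma)=0$ gives a map $\phi:D'\to E$ that induces the identity on $H_0=C$.

The class $\phi_*(t)$ lies in $\Bbbk^Kt$ and commutes with $C$. By Lemma 2.3, it equals $ct$ for some $c\in\Bbbk$. Let $f$ be the $A_\infty$-morphism of minimal models induced by $\phi$. On $2\ell+2$ inputs from $C$, its defining relation reads
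$$c\,\mu^{D'}_{2\ell+2}-\mu^E_{2\ell+2}=\pm\delta f_{2\ell+1}.$$
Thus $c=\lambda(E)$. This completes the proof of Theorem A. ∎

## 8. The pong algebra over $\mathbb Z$

From now on $\Bbbk=\mathbb Z$. Theorem B for other rings follows by base change, because the complexes and their homology are free.

### The affine Weyl group

Let $G$ be the group generated by the maps $i\mapsto1-i$ and $i\mapsto2\ell+1-i$. Let $W$ be the group of $G$-equivariant bijections of $\mathbb Z$, composed from left to right, so that $(uw)(i)=w(u(i))$.

The map $w\mapsto(w(1),\dots,w(\ell))$ identifies $W$ with the alcoves cut out by the hyperplanes $x_i=gx_j$, $g\in G$. Thus $W$ is the Coxeter group of type $\widetilde C_\ell$; for $\ell=1$ it is infinite dihedral. We use [BB] for standard Coxeter theory. In this model:

- a reflection exchanges $ga$ and $gb$ for all $g\in G$, where $a\not\equiv b\pmod{2\ell}$;
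- the simple reflection $s_i$, for $0\le i\le\ell$, exchanges $i$ and $i+1$;
- the length of $w$ is the number of $G$-orbits of unordered pairs inverted by $w$.

Define
$$r_w(p,q)=\#\{i\le p:w(i)>q\},\qquad \delta_w(p,q)=|w(\mathbb Z_{\le p})\,\triangle\,\mathbb Z_{\le q}|=2r_w(p,q)+q-p .$$
The last equality holds for $p=q=0$ by symmetry, and follows in general by changing $p$ or $q$ one step at a time. Clearly
$$\delta_{uw}(p,p'')\le\delta_u(p,p')+\delta_w(p',p'').\tag{8.1}$$

**Rectangle rule.** Suppose that a reflection $\rho$ exchanges $a<b$, and that $w(a)<w(b)$. Then $\rho w>w$ in the Bruhat order. Directly from the definition, $r_{\rho w}(p,q)-r_w(p,q)$ is the number of rectangles in the diagonal $G$-orbit of $[a,b]\times[w(a),w(b)]$ that contain $(p+\frac12,q+\frac12)$. In particular, $r_w$ and $\delta_w$ are monotone in the Bruhat order.

### Signs

Let $m_{ij}$ be the order of $s_is_j$. Let $\mathcal N$ be the ring generated by $\sigma_0,\dots,\sigma_\ell$, each of degree $1$, with relations $\sigma_i^2=0$ and
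$$\underbrace{\sigma_i\sigma_j\cdots}_{m_{ij}}=(-1)^{m_{ij}-1}\underbrace{\sigma_j\sigma_i\cdots}_{m_{ij}}\qquad(i\ne j,\ m_{ij}<\infty).$$
Put $d\sigma_i=1$, and extend by the graded Leibniz rule. Then $d(\sigma_i^2)=0$. Modulo squares, only the first and last letters of an alternating word can be deleted, and it follows that $d$ preserves the braid relations.

Choose a reduced word for each $w\in W$, and let $\sigma_w$ be the corresponding product. We claim that these elements form a basis. By Tits' solution of the word problem, non-reduced words vanish, and any two reduced words for $w$ are related by braid moves. It remains to check that every closed sequence of braid moves has total sign $+1$.

For this, take the real Clifford algebra with generators $a_i$ and relations $a_ia_j+a_ja_i=-2\cos(\pi/m_{ij})$. Here $a_i^2=1$. For $i\neq j$ with $m_{ij}$ finite, $a_ia_j$ satisfies a quadratic equation with roots $-e^{\pm\pi\sqrt{-1}/m_{ij}}$. Hence $(a_ia_j)^{m_{ij}}=(-1)^{m_{ij}-1}$. So the $a_i$ are invertible and satisfy the signed braid relations, which forces the total sign to be $+1$.

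It follows that $\sigma_u\sigma_w=\pm\sigma_{uw}$ when lengths add, and $\sigma_u\sigma_w=0$ otherwise. By the strong exchange property,
$$d\sigma_w=\sum_{u\lessdot w}\pm\sigma_u,$$
where $\lessdot$ is the covering relation of the Bruhat order.

### Definition of $P$

For an $\ell$-subset $x\subset\{1,\dots,m-1\}$, put $p^x_j=\#\{a\in x:a<j\}$. Thus $p^x:[m]\to\{0,\dots,\ell\}$ is weakly increasing and onto. Define
$$e_xPe_y=\bigoplus_{w\in W}R\cdot\Big(\prod_{j}z_j^{\delta_w(p_j^x,\,p_j^y)}\Big)\sigma_w\ \subset\ S\otimes\mathcal N .$$
The product and differential are those of $S\otimes\mathcal N$, with product zero when the idempotents do not match. By (8.1), monotonicity and parity, $P$ is a dg $R$-algebra.

To compare with [OS1, §4], take a lifted partial permutation from $x$ to $y$. Number the lifts of $x$ and of $y$ in increasing order, so that $x$ and $y$ themselves receive the numbers $1,\dots,\ell$. This identifies the lifted partial permutations from $x$ to $y$ with $W$. Under this identification:

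- the crossing number is the length;
- resolving a crossing is $w\mapsto\rho w<w$;
- the $j$-th local multiplicity is $\frac12\delta_w(p^x_j,p^y_j)$.

In both algebras, the powers of the $v_i$ are determined by the weight. Hence $P\otimes\mathbb F_2=\mathcal P(m,\ell)$.

### The cyclic arrangement

Let $V^\perp$ consist of the value vectors at $1,\dots,m$ of polynomials of degree $<\ell$. Let $L$ consist of those of polynomials of degree $\ell$ with leading coefficient $(-1)^\ell$. Counting roots shows that these data define a generic arrangement, the cyclic one.

Write $\operatorname{var}$ for the number of sign changes. By Lemma 2.2, $T$ consists of the sign vectors of $L$. By Gordan's alternative and genericity, $N$ consists of those of $V^\perp$. Hence
$$N=\{\operatorname{var}\alpha<\ell\},\qquad K=\{\operatorname{var}\alpha=\ell,\ \alpha_1=+\}.$$
We identify $x$ with the element $\alpha\in K$ given by $\alpha_j=(-1)^{p_j^x}$.

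Fix $x,y$, write $p=p^x$ and $q=p^y$, and let $\nu\in\mathbb N^m$ satisfy $\nu\equiv p-q\pmod2$. For $s\ge0$, consider the following condition.

> $(*_s)$ For all $j$, we have $\nu_j\ge2s+|p_j-q_j|$. For each $i\in\{0,\dots,\ell\}$, some $j$ has $(p_j,q_j,\nu_j)=(i,i,2s)$.

**Lemma 8.1.** *The monomial $e_xz^\nu$ is a basis element of $e_xCe_y$ exactly when $(*_0)$ holds.*

*Proof.* Let $Z=\{j:\nu_j=0\}$. The monomial survives if and only if no element of $N$ agrees with $\alpha$ on $Z$. This means that $\operatorname{var}(\alpha|_Z)=\ell$, or equivalently that $p|_Z$ is onto. So $(*_0)$ is sufficient.

Conversely, suppose that $p|_Z$ is onto. Since $\alpha^\nu$ agrees with $\alpha$ on $Z$, the map $q|_Z$ is also onto. Both $p|_Z$ and $q|_Z$ then count the sign changes of $\alpha|_Z$ up to the given position, so they are equal. Monotonicity gives $|p_j-q_j|\le1$ for all $j$, and parity gives $\nu_j\ge|p_j-q_j|$. ∎

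After replacing each $x$ by its complement, this is the monomial basis of $\mathcal C(m,k)$ from [OS3, Proposition 3.7].

## 9. The homology of $P$

For a Bruhat lower ideal $\mathcal I\subset W$, let $\mathcal N(\mathcal I)$ be the subcomplex spanned by the $\sigma_w$ with $w\in\mathcal I$. With $x,y,\nu$ as above, $(e_xPe_y)_\nu=z^\nu\mathcal N(\mathcal I)$, where
$$\mathcal I=\{w:\delta_w(p_j,q_j)\le\nu_j\text{ for all }j\}.$$
Put $\mathcal I_s=\{w:r_w(i,i)\le s\text{ for }0\le i\le\ell\}$. By $G$-symmetry, these inequalities then hold for all $i\in\mathbb Z$. The set $\mathcal I_s$ is finite, and $\mathcal I_0=\{1\}$.

**Lemma 9.1.** *If $(*_s)$ holds, then $\mathcal I=\mathcal I_s$. If $(*_s)$ holds for no $s$, then $\mathcal N(\mathcal I)$ is acyclic.*

*Proof.* Order triples by setting $(p,q,n)\preceq(p',q',n')$ when $n'\ge n+|p-p'|+|q-q'|$. The inequality imposed by a triple implies the one imposed by any larger triple. So $\mathcal I$ is defined by the minimal triples among the $(p_j,q_j,\nu_j)$. Condition $(*_s)$ says precisely that these are the triples $(i,i,2s)$ for $0\le i\le\ell$. This proves the first claim.

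Suppose that some $i\in\{0,\dots,\ell\}$ is not the first entry of any minimal triple. Then $s_i\mathcal I=\mathcal I$, and left multiplication by $\sigma_i$ contracts $\mathcal N(\mathcal I)$. If some $i$ is not a second entry, right multiplication by $\sigma_i$ does the same, up to sign.

Otherwise, list the distinct minimal triples in order of $j$. Their first and second entries are weakly increasing and take all values. So consecutive triples have $\Delta p,\Delta q\in\{0,1\}$. They are incomparable, so $|\Delta\nu|<\Delta p+\Delta q$. Also $\Delta\nu\equiv\Delta p+\Delta q\pmod2$. These conditions force $\Delta p=\Delta q=1$ and $\Delta\nu=0$. Hence $(*_s)$ holds for some $s$. ∎

For $1\le i\le\ell$, let $c_i=s_is_{i+1}\cdots s_\ell\cdots s_{i+1}s_i$. This is the reflection exchanging $i$ and $2\ell+1-i$. Let $\vartheta=c_1s_0$. It adds $2\ell$ to the integers congruent to $1$ modulo $2\ell$, subtracts $2\ell$ from those congruent to $0$, and fixes the rest.

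The word $(s_1\cdots s_\ell\cdots s_1s_0)^s$ has no equal adjacent letters and admits no braid move. By Tits' theorem, it is the unique reduced word of $\vartheta^s$. Its length is $2\ell s$.

**Lemma 9.2.** *Taking the coefficient of $\sigma_{\vartheta^s}$ is a quasi-isomorphism from $\mathcal N(\mathcal I_s)$ to $\mathbb Z$ placed in degree $2\ell s$.*

*Proof.* Assume $s\ge1$. The lower ideal $\mathcal J=\{w\in\mathcal I_s:r_w(1,0)\le s\}$ can be defined without the condition on $r_w(0,0)$, because $r_w(0,0)\le r_w(1,0)$. So $s_0\mathcal J=\mathcal J$, and $\mathcal N(\mathcal J)$ is acyclic. The quotient complex has a basis indexed by
$$\mathcal U=\{w\in\mathcal I_s:\ r_w(0,0)=s,\ w(1)\ge1\}.$$

For $w\in\mathcal U$, let $a=a(w)$ be the largest integer $a\le0$ with $w(a)\ge1$. Equivalently, $a=\min\{p:r_w(p,0)\ge s\}$. Periodicity gives $a\ge1-2\ell$. The relation $w(0)=1-w(1)$ gives $a\le-1$.

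*Case $a=1-2\ell$.* By periodicity, all $s$ integers $i\le0$ with $w(i)\ge1$ are congruent to $1$ modulo $2\ell$. So $w(1)\ge1+2\ell s$, and $r_w(1,1)\le s$ forces equality. The translates of this strand already contribute $s$ to every $r_w(i,i)$, so no other strand moves to the right. By symmetry, $w=\vartheta^s$. Conversely, $\vartheta^s$ belongs to this case.

*Case $a>1-2\ell$.* Let $\rho$ be the reflection exchanging $a$ and $1$. Let $\square$ be the rectangle with opposite corners $(a,w(a))$ and $(1,w(1))$. It has width less than $2\ell$. It lies weakly above the diagonal, and it meets the diagonal at most in $(1,1)$. Therefore its $G$-images are pairwise disjoint.

By the rectangle rule, passing from $w$ to $\rho w$ changes none of
$$r(i,i)\ \ (i\in\mathbb Z),\qquad r(a,0),\qquad r(a-1,q)\ \ (q\ge0),\qquad r(1,q)\ \ (q\ge1).\tag{9.1}$$
In particular, $\rho w\in\mathcal U$ and $a(\rho w)=a$.

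Moreover, if $w(a)<w(1)$, then $w\lessdot\rho w$. To see this, choose a reflection $\rho'$ with $w\lessdot\rho'w\le\rho w$. By the rectangle rule and disjointness, one of the rectangles for $\rho'$ lies in $\square$. Two of its corners lie on the graph of $w$. By the choice of $a$, that graph meets $\square$ only in $(a,w(a))$ and $(1,w(1))$. So $\rho'=\rho$.

Now filter the quotient complex by the lexicographically ordered function
$$\Phi(w)=\Big(-a,\ \sum_{q\ge1}\big(r_w(a-1,q)+r_w(1,q)\big)\Big).$$
It is monotone in the Bruhat order on $\mathcal U$. The top graded piece is $\mathbb Z\sigma_{\vartheta^s}$. Every other piece is preserved by $w\mapsto\rho w$, by (9.1).

Split the basis of such a piece into $\mathcal U^-$, where $w(a)<w(1)$, and $\mathcal U^+=\rho\,\mathcal U^-$. Suppose that $u\lessdot w$ within the piece. Then $u$ and $w$ have the same values of $r(a-1,q)$ and $r(1,q)$ for all $q\ge1$. Taking differences gives $\{u(a),u(1)\}=\{w(a),w(1)\}$. If $u$ and $w$ lie in different halves, the reflection relating them therefore exchanges $a$ and $1$, so it is $\rho$.

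Thus $\mathcal U^-$ spans a subcomplex, and the component of $d$ from $\mathcal U^+$ to $\mathcal U^-$ is a signed bijection of bases. The piece is the cone of an isomorphism, so it is acyclic. ∎

Choose a cycle $\Omega\in\mathcal N(\mathcal I_1)$ of degree $2\ell$ in which $\sigma_\vartheta$ has coefficient $1$. By (8.1), $\Omega^s\in\mathcal N(\mathcal I_s)$. Since $\vartheta^s$ has a unique reduced word, its coefficient in $\Omega^s$ is $\pm1$.

So $H_*(e_xPe_y)_\nu$ is freely generated by $z^\nu\Omega^s$ if $(*_s)$ holds, and is zero if no $(*_s)$ holds. By Lemma 8.1, $H_0(P)=C$ as an algebra, since in both algebras multiplication adds exponents.

The cycle $t=\sum_xe_xz^{\mathbf 2}\Omega$ commutes with $P_0$. Also, $\nu$ satisfies $(*_s)$ exactly when $\nu-2s\mathbf 1$ satisfies $(*_0)$. Therefore
$$H_*(P)=C[t].$$

## 10. Completion of the proof of Theorem B

We have shown that $P$ is an $R$-model. Let $\phi:D'\to P$ be the map of Theorem A(d). It suffices to show that, for one $x$, the class $te_x$ lies in the image of $\phi_*$. Then $\lambda(P)=\pm1$, and we can change the sign of $t$ if necessary.

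Put $V_i=\prod_{j:\,p^x_j=i}v_j$. For $I\subset\{0,\dots,\ell\}$, put $V_I=\prod_{i\in I}V_i$. For nonempty proper subsets $I$, we choose elements $X_I\in e_xD'e_x$ of degree $2|I|-1$, with the same weight as $V_I$, such that
$$dX_{\{i\}}=V_ie_x,\qquad dX_I=\omega_I:=\sum_{\substack{I=J\sqcup J'\\ J,J'\neq\emptyset}}X_JX_{J'}\quad(|I|\ge2).$$

The first choice is possible because $V_ie_x=0$ in $C$, by Lemma 8.1. Inductively, $\omega_I$ is a cycle: the triple products in $d\omega_I$ cancel in pairs, and the remaining terms cancel because the $V_i$ are central. For proper $I$, this cycle has positive degree and a weight that is not full, so it is a boundary.

For $I=\{0,\dots,\ell\}$, we obtain a cycle $\omega$ of degree $2\ell$ and weight $\mathbf 2$. By Lemma 9.2, it remains to show that $z^{\mathbf 2}\sigma_\vartheta$ has coefficient $\pm1$ in $\phi(\omega)$.

Write $\phi(X_I)=V_Iy_I$ with $y_I\in\mathcal N$. Every $w$ occurring in $y_I$ satisfies
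$$r_w(i,i)\le1\ \ (i\in I),\qquad r_w(i,i)=0\ \ (i\in\{0,\dots,\ell\}\setminus I).\tag{10.1}$$
So its reduced words use only the $s_i$ with $i\in I$. In particular, $y_{\{i\}}=\sigma_i$.

**Claim.** *For $1\le i\le\ell$, the coefficient of $\sigma_{c_i}$ in $y_{\{i,\dots,\ell\}}$ is $\pm1$.*

This holds for $i=\ell$, and we proceed by downward induction. Let $i<\ell$, $I=\{i,\dots,\ell\}$ and $u=s_ic_{i+1}$. The unique reduced word of $u$ can be cut into two nonempty pieces with no common letter in only one way, as $s_i\cdot c_{i+1}$. By induction, $\sigma_u$ has coefficient $\pm1$ in $dy_I=\sum y_Jy_{J'}$.

We show that $c_i$ is the only cover of $u$ that can occur in $y_I$. Up to translation, the right-moving strands of $u$ are $i\mapsto2\ell-i$ and $2\ell-i\mapsto2\ell+1-i$. So $u$ attains all the bounds in (10.1).

Suppose that $\rho u>u$ also satisfies (10.1). Then its rectangle $[a,b]\times[u(a),u(b)]$ has no diagonal point in its interior. After applying an element of $G$, we have $a<b\le u(a)<u(b)$. Both strands therefore move to the right, and $(a,b)=(i,2\ell-i)$ up to translation. Thus $\rho u=c_i$, which proves the claim.

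Finally, the unique reduced word of $\vartheta$ can be cut into two nonempty pieces with no common letter only as $c_1\cdot s_0$. So the coefficient of $\sigma_\vartheta$ in $\sum y_Jy_{J'}$ comes entirely from $y_{\{1,\dots,\ell\}}\,y_{\{0\}}$. By the claim, it is $\pm1$. Hence $\phi_*[\omega]=\pm te_x$, and $\phi$ is a quasi-isomorphism. ∎
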